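\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm,hyperref}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\H{\mathbb{H}}
\def\Z{\mathbb{Z}}
\def\S{\mathbb{S}}
\def\W{\mathcal{W}}
\def\SO{\operatorname{SO}}
\def\vol{\operatorname{vol}}
\def\Int{\operatorname{int}}
\def\dist{\operatorname{dist}}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title[Geodesic foliations and motions of hyperbolic manifolds]{Continuous geodesic foliations and geodesic motions of hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A unit vector field $V$ on a complete Riemannian manifold is a geodesic motion if all the maps $p\mapsto\exp_p(tV(p))$ are injective. The stationary motions are the oriented geodesic foliations. Closed hyperbolic $3$-manifolds are known to have no continuous geodesic foliation and no smooth geodesic motion. We prove that a hyperbolic manifold of finite volume, of any dimension, has no continuous geodesic foliation and no locally Lipschitz geodesic motion. In dimension three we exclude all continuous geodesic motions.
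\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $V$ be a continuous unit vector field on a complete connected Riemannian manifold $M$. A particle leaving $p$ with velocity $V(p)$ is found at time $t$ at the point
\[
F_t(p)=\exp_p(tV(p)).
\]
Following Allout, Boukholkhal, Messaci and Zeghib \cite{ABMZ}, we call $V$ a \textbf{geodesic motion} if no two particles ever collide, that is, if $F_t$ is injective for every $t\in\R$. The motion is \textbf{stationary} if $V(M)\subset T^1M$ is invariant under the geodesic flow. Stationary motions are the same as oriented \textbf{continuous geodesic foliations}: partitions of $M$ into complete geodesics with a continuous tangent field.

\begin{question}\label{question}
Can a hyperbolic manifold of finite volume carry a continuous geodesic motion?
\end{question}

Zeghib \cite{Z93} proved that a closed hyperbolic $3$-manifold has no continuous geodesic foliation. It is shown in \cite[Thm.~1.6]{ABMZ} that it has no smooth geodesic motion, by a curvature computation which reduces the problem to Zeghib's theorem. In higher dimensions, the non-existence results known to us concern foliations of class $C^1$ or Lipschitz. They come from Zeghib's work on invariant submanifolds of geodesic flows \cite{Z95a,Z95b}.

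Throughout, hyperbolic manifolds are complete and of dimension $n\geq2$.

\subsection{Stationary motions}
Our main result answers Question \ref{question} for foliations, with no assumption on the dimension and no regularity beyond continuity.

\begin{theorem}\label{A}
A hyperbolic manifold of finite volume has no continuous geodesic foliation.
\end{theorem}

The proof, given in Section \ref{secA}, does not use \cite{Z93}.

\subsection{Non-stationary motions}
For general motions, a small amount of differentiability is already impossible.

\begin{theorem}\label{B}
Let $V$ be a continuous geodesic motion on a hyperbolic manifold of finite volume. Then the set of points at which $V$ is differentiable has measure zero. In particular, there is no locally Lipschitz geodesic motion, in any dimension.
\end{theorem}

\subsection{Dimension three}
Here no differentiability is needed, and the reduction to the stationary case also holds in variable curvature.

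\begin{theorem}\label{C}
Let $M$ be a closed $3$-manifold of negative sectional curvature, or a hyperbolic $3$-manifold of finite volume. Then every continuous geodesic motion on $M$ is stationary.
\end{theorem}

Together with Theorem \ref{A}, this gives:

\begin{corollary}\label{corC}
A hyperbolic $3$-manifold of finite volume has no continuous geodesic motion.
\end{corollary}

\subsection{The remaining case}
We do not answer Question \ref{question} completely. Our results do not exclude a motion in dimension $n\neq3$ which is both non-stationary and almost nowhere differentiable. For closed manifolds the Euler characteristic forces $n$ to be odd, so the first open case is $n=5$.

\section{Further comments and results}

\subsection{Null foliations}
Geodesic motions of $(M,g)$ correspond to foliations of $(M\times\R,g-dt^2)$ by null geodesics \cite{ABMZ}. If $M$ is hyperbolic of finite volume, this spacetime therefore has no such foliation with a locally Lipschitz tangent field. It has no continuous one invariant under time translations, and no continuous one at all when $n=3$.

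\subsection{The hypotheses}
Theorems \ref{A} and \ref{B} hold for all closed locally symmetric spaces of negative curvature, since those which are not real hyperbolic have non-zero Euler characteristic. The volume assumption cannot be dropped: the geodesics orthogonal to a hyperplane foliate $\H^n$, and also its quotient by any torsion-free discrete group preserving that hyperplane. Geodesics cannot be replaced by quasigeodesics, because suspension flows on fibred hyperbolic $3$-manifolds are quasigeodesic \cite{Z93}. We do not know whether Theorem \ref{A} holds in variable negative curvature.

\subsection{Origin of the methods}
Proposition \ref{closing} is a closing lemma in the spirit of the Conley index \cite{Conley}. Its closest precedent known to us is Frankel's use of linking and recurrence to find closed orbits of quasigeodesic flows in dimension three \cite{Frankel}. The group in Lemma \ref{holonomy} is a version of Brin's transitivity group \cite{Brin}; see also \cite{GR}. Lemma \ref{jacobian} is the volume argument of \cite[\S5]{ABMZ}. Applying Ratner's theory to discs expanded by the geodesic flow is an idea found in Shah's work \cite{Shah}.

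\subsection{Notation}
We write $\phi_t$ for the geodesic flow and $\pi$ for the footpoint projection. Put $d=n-1$ and $G=\operatorname{Isom}^+(\H^n)$. A geodesic motion lifts to a geodesic motion on every covering. In Sections \ref{secA} and \ref{secB} we may thus assume that $M=\Gamma\backslash\H^n$ for a torsion-free lattice $\Gamma\subset G$, and that foliations are oriented.

In the upper half-space model, $\partial\H^n=\S^d=\R^d\cup\{\infty\}$. We use the M\"obius maps
\[
J(\zeta)=\zeta/|\zeta|^2,\qquad \tau_y(\zeta)=\zeta+y,\qquad \sigma_x=J\tau_xJ,\qquad a_t(\zeta)=e^t\zeta,
\]
and their extensions to $\H^n$.

\section{Geodesic foliations of hyperbolic manifolds}\label{secA}

Suppose that $M$ has a continuous geodesic foliation, and lift it to $\H^n$. Identify an oriented geodesic with the pair $(\eta,\xi)$ of its backward and forward endpoints. Let $O$ be the set of leaves, and define $e:O\to\S^d$ by $e(\eta,\xi)=\xi$.

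The set $O$ is $\Gamma$-invariant and closed in the complement of the diagonal in $\S^d\times\S^d$. It is a topological $d$-manifold: a chart near a leaf is obtained by intersecting with a hyperplane orthogonal to that leaf. It is contractible, since $\H^n\cong V(\H^n)\cong O\times\R$.

We first find a cycle in $O$ which links a fibre of $e$ and is reproduced by two independent elements of $\Gamma$. We then show that the elements reproducing it rotate it in many ways. A suitably rotated copy will force two leaves to meet.

\subsection{Linking classes}
Homology is singular homology with coefficients in $\Z/2$, and $|Z|$ is the support of a chain $Z$. For a compact set $Q\subset\S^d$, put
\[
L_q(Q)=H_q\bigl(O,\,O\setminus e^{-1}(Q)\bigr).
\]
A class $\alpha\in L_q(Q)$ has a restriction $\alpha|_{Q'}$ to each compact $Q'\subset Q$. We write $\alpha_\xi$ when $Q'=\{\xi\}$. The following properties are standard.
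\begin{itemize}
\item[(L1)] $L_q(\bigcap Q_i)=\varinjlim L_q(Q_i)$ for a decreasing sequence $(Q_i)$.
\item[(L2)] There is an exact Mayer--Vietoris sequence
\[
L_{q+1}(Q\cap Q')\to L_q(Q\cup Q')\to L_q(Q)\oplus L_q(Q')\to L_q(Q\cap Q').
\]
\item[(L3)] For $q\geq1$, the boundary map $L_q(Q)\to\widetilde H_{q-1}(O\setminus e^{-1}(Q))$ is an isomorphism. In particular $L_q(\S^d)=0$ for $q\geq1$, and $L_q(Q)=0$ for $q>d+1$.
\end{itemize}

\begin{lemma}\label{support}
There are $k\geq1$, a closed round ball $Q_0\subset\S^d$ and $\alpha\in L_k(Q_0)$ such that $\alpha_\xi\neq0$ for uncountably many $\xi\in\Int Q_0$.
\end{lemma}

\begin{proof}
Let $k\geq0$ be the least integer such that $L_q(\{\xi\})=0$ for all $\xi$ and all $q>k$. We claim that
\begin{equation}\label{pointwise}
\text{for $q\geq k$, a non-zero class in $L_q(Q)$ is non-zero at some point of $Q$.}
\end{equation}
Note that \eqref{pointwise} for $Q$ implies $L_q(Q)=0$ for $q>k$. View $\S^d$ in $\R^{d+1}$ and argue by induction on the number of coordinates which are not constant on $Q$. If there is none, $Q$ has at most one point. Otherwise choose one, and cut $Q$ into two closed halves at the middle of its range. By induction $L_{q+1}$ vanishes on the common slice, so by (L2) the class is non-zero on one of the halves. Repeating this and using (L1), we find a slice on which the class is non-zero. The induction hypothesis applies to that slice, which proves the claim.

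Since $\Gamma$ fixes no point of $\S^d$, the map $e$ is not constant. Hence $L_0(\{\xi\})=0$ for all $\xi$, whereas $L_0(\S^d)\neq0$. So $k\geq1$, and some $L_k(\{\xi_0\})$ contains a non-zero class. By (L1) it extends to $\alpha\in L_k(Q_0)$ for a ball $Q_0$ centred at $\xi_0$, and the set $E=\{\xi\in\Int Q_0:\alpha_\xi\neq0\}$ is closed in $\Int Q_0$.

Suppose that $\xi$ is isolated in $E$. Take a closed ball $Q'\subset\Int Q_0$ centred at $\xi$ with $Q'\cap E=\{\xi\}$. Then $\alpha|_{\partial Q'}=0$ by \eqref{pointwise}. By (L2), $\alpha|_{Q'}$ extends by zero to a class in $L_k(\S^d)=0$, contradicting $\alpha_\xi\neq0$. So $E$ is non-empty, locally compact and without isolated points. It is therefore uncountable.
\end{proof}

\subsection{A closing lemma}
We say that a class is \emph{carried by} $P\subset\S^d$ if it is represented by a chain $Z$ with $|Z|\subset P\times\S^d$.

Let $Z$ represent a class over $Q$, and let $Q'\subset Q$ be compact. Subdivide $Z$ finely and delete the simplices which miss $e^{-1}(Q')$. The resulting chain $Z'$ represents the restriction to $Q'$. Moreover $|Z'|\subset|Z|$, and $e(|Z'|)$ lies in any prescribed neighbourhood of $Q'$. We call this \emph{trimming at $Q'$}.

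\begin{proposition}\label{closing}
There are an open round ball $P$ and a closed round ball $Q$ with $\overline P\cap Q=\emptyset$, and a non-zero class $\beta\in L_k(Q)$ carried by $P$, such that the semigroup
\[
\W=\{w\in\Gamma:\ wQ\subset\Int Q,\ \ w^{-1}\overline P\subset P,\ \ w_*\beta=\beta|_{wQ}\}
\]
contains two elements with different attracting fixed points.
\end{proposition}

Note that every element of $\W$ is loxodromic, with attracting fixed point in $Q$ and repelling fixed point in $P$.

\begin{proof}
By Lemma \ref{support}, there is $\xi\in\Int Q_0$ with $\alpha_\xi\neq0$ which is fixed by no non-trivial element of $\Gamma$. As $\xi$ is not a parabolic fixed point, a ray ending at $\xi$ returns to a compact part of $M$ at arbitrarily large times. Hence there are $g_i\in\Gamma$ and points $a\neq b$ such that $g_i\xi\to b$ and $g_i\to a$ locally uniformly off $\xi$. Then $g_i^{-1}\to\xi$ locally uniformly off $a$.

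A chain representing $\alpha$ has compact support, disjoint from the diagonal. After shrinking $Q_0$ around $\xi$ and trimming, $\alpha$ is thus carried by a compact set not containing $\xi$. Choose an open ball $P\ni a$ and closed balls $Q\Subset Q_1\Subset Q_2$ centred at $b$, with $\overline P\cap Q_2=\emptyset$. After discarding finitely many indices, $g_i\xi\in\Int Q$, $g_iQ_0\supset Q_2$, and $g_{i*}\alpha$ is carried by $P$. Put $\beta_i=(g_{i*}\alpha)|_Q$. This class is non-zero at $g_i\xi$.

Trimming at $Q_1$ gives a representative of $\beta_i$ whose boundary lies in
\[
K=O\cap\bigl(\overline P\times(Q_2\setminus\Int Q_1)\bigr).
\]
This is a compact subset of the manifold $O\setminus e^{-1}(Q)$, and it does not depend on $i$. A manifold is a Euclidean neighbourhood retract, so the inclusion of $K$ factors through a finite polyhedron and has finite image in homology. By (L3), the $\beta_i$ take finitely many values. Pass to a subsequence on which $\beta_i=\beta$, and put $w_i=g_1g_i^{-1}$.

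The sets $w_iQ$ shrink to $g_1\xi\in\Int Q$. The sets $w_i^{-1}\overline P$ shrink to $a\in P$. For large $i$ we also have
\[
w_{i*}\beta=w_{i*}\beta_i=(g_{1*}\alpha)|_{w_iQ}=\beta|_{w_iQ},
\]
so $w_i\in\W$. The attracting fixed points of the $w_i$ tend to $g_1\xi$ and differ from it, so they are not all equal.
\end{proof}

Fix two such elements $\delta,\gamma\in\W$. Choose the half-space model in which $\delta$ has attracting point $\infty\in Q$ and repelling point $0\in P$. Then
\[
\delta=\kappa\theta,\qquad \kappa>1,\quad\theta\in\SO(d),
\]
and $P$ is a Euclidean ball. Since $\Gamma$ is discrete, $\gamma$ fixes neither $0$ nor $\infty$.

\begin{lemma}\label{leaves}
Let $w,w'\in\W\cup\{1\}$. Then:
\begin{enumerate}
\item $\beta_{w\infty}\neq0$;
\item $\beta$ is carried by every neighbourhood of $w^{-1}0$;
\item $(w^{-1}0,w'\infty)\in O$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\beta|_{\delta^NQ}=\delta^N_*\beta\neq0$ and $\bigcap_N\delta^NQ=\{\infty\}$. So $\beta_\infty\neq0$ by (L1), and $\beta_{w\infty}=w_*(\beta_\infty)\neq0$. Next, $\beta=((\delta^Nw)^{-1}_*\beta)|_Q$ is carried by $w^{-1}\delta^{-N}P$, which shrinks to $w^{-1}0$. Finally, every chain representing $\beta$ meets $e^{-1}(w'\infty)$ by (1). Thus (3) follows from (2) and the fact that $O$ is closed.
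\end{proof}

Let $S=\{\eta\in\R^d:(\eta,\infty)\in O\}$, a closed subset of $\R^d$. The vertical lines above $S$ are leaves, and no other leaf can meet them. Projecting vertically, we obtain
\begin{equation}\label{nocross}
(\eta,\xi)\in O\cap(\R^d\times\R^d)\quad\Longrightarrow\quad ]\eta,\xi[\ \cap\ S=\emptyset,
\end{equation}
where $]\eta,\xi[$ is the open Euclidean segment.

\subsection{Rotations}
Every $g\in G$ with $g\infty\neq0$, in particular every element of $\W$, can be written uniquely as
\[
g=\sigma_{x(g)}\,s(g)\,\tau_{-y(g)},\qquad s(g)=\kappa(g)r(g),\quad\kappa(g)>0,\quad r(g)\in\SO(d).
\]
The factors depend continuously on $g$, and $x(g)=J(g\infty)$, $y(g)=g^{-1}0$. For $w,w'\in\W$ one checks that
\begin{gather}
\begin{gathered}
x(\delta^Nw\delta^{N'})=\kappa^{-N}\theta^Nx(w),\qquad y(\delta^Nw\delta^{N'})=\delta^{-N'}y(w),\\
s(\delta^Nw\delta^{N'})=\delta^Ns(w)\delta^{N'},
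\end{gathered}\label{shift}\\
s(ww')=s(w)\;s(\tau_{-y(w)}\sigma_{x(w')})\;s(w').\label{product}
\end{gather}
If $x$ and $y$ are linearly independent, identify their plane with $\C$. In the corresponding copy of $\operatorname{PSL}(2,\C)$ in $G$,
\[
\tau_{-y}\sigma_x=\begin{pmatrix}1&-y\\0&1\end{pmatrix}\begin{pmatrix}1&0\\\bar x&1\end{pmatrix}=\begin{pmatrix}1-\bar xy&-y\\\bar x&1\end{pmatrix}.
\]
Hence $r(\tau_{-y}\sigma_x)$ is the rotation of that plane by the angle $2\arg(1-\bar xy)$. Rotations of a plane are always understood to be the identity on its orthogonal complement.

\begin{lemma}\label{independent}
The vectors $x(\gamma)$ and $y(\gamma)$ are linearly independent.
\end{lemma}

\begin{proof}
Put $y=\gamma^{-1}0$ and $\xi=\gamma\infty$. Both lie in $\R^d\setminus\{0\}$. By Lemma \ref{leaves}, $0$ and $y$ belong to $S$, and $(0,\xi)$ and $(y,\xi)$ are leaves. Also $\xi\notin[0,y]$, because $[0,y]\subset P$. If $0,y,\xi$ were collinear, we would have $0\in\,]y,\xi[$ or $y\in\,]0,\xi[$, contradicting \eqref{nocross}.
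\end{proof}

This finishes the proof if $n=2$. In general, let $H$ be the closure of $\{r(w):w\in\W\}$ in $\SO(d)$.

\begin{lemma}\label{holonomy}
\begin{enumerate}
\item Each $R\in H$ is a limit of $r(w_i)$ with $w_i\in\W$, $x(w_i)\to0$, $y(w_i)\to0$ and $\kappa(w_i)\to\infty$.
\item $H$ is a group.
\item If $w\in\W$ and $x(w),y(\gamma)$ are linearly independent, then $H$ contains all rotations of their plane.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N\to\infty$ along a sequence with $\theta^N\to1$. For (1), replace $w$ by $\delta^Nw\delta^N$ and use \eqref{shift}. By (1) and \eqref{product}, $H$ is a closed subsemigroup of a compact group, which gives (2).

Apply \eqref{product} to $\gamma$ and $\delta^Nw$. It shows that $H$ contains $r(\tau_{-y(\gamma)}\sigma_{x_N})$, where $x_N=\kappa^{-N}\theta^Nx(w)$. For large $N$ in our sequence, these are rotations by non-zero angles tending to $0$. Their planes converge to the plane of $x(w)$ and $y(\gamma)$. Their powers therefore approximate every rotation of that plane.
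\end{proof}

The next lemma aligns a small copy of the forward endpoints with a small copy of the backward ones.

\begin{lemma}\label{align}
For every $\eps>0$ there are $u,u'\in\W$, $R\in H$, $\mu>0$ and $\lambda\in[1,\kappa^2]$ such that $|y(u)|<\eps$, $|x(u')|<\eps$, and, whenever $|J\xi|\leq1$,
\[
u\xi\in\R^d\setminus\{0\}\qquad\text{and}\qquad
\bigl|s(u')\bigl(\mu RJ(u\xi)-y(u')\bigr)-\lambda J\xi\bigr|<\eps .
\]
\end{lemma}

\begin{proof}
For $x$ independent of $y(\gamma)$, let $R_x$ be the rotation of their plane taking the direction of $x$ to that of $y(\gamma)$. It depends continuously on $x$. By Lemmas \ref{independent} and \ref{holonomy}, $R_{x(\gamma)}\in H$. Apply Lemma \ref{holonomy}(1) to $r(\gamma)^{-1}R_{x(\gamma)}^{-1}r(\gamma)^{-1}$. The resulting $w_i$ satisfy
\[
x(\gamma w_i)\to x(\gamma),\qquad r(\gamma w_i)\to R_{x(\gamma)}^{-1}r(\gamma)^{-1}.
\]
Put $u_0=\gamma w_i$ and $R=R_{x(u_0)}$ for a large $i$. Then $R\in H$, we have $\mu Rx(u_0)=y(\gamma)$ for some $\mu>0$, and $T=r(\gamma)Rr(u_0)$ is as close to $1$ as we wish.

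Now put $u=u_0\delta^N$ and $u'=\delta^{N'}\gamma$. Then $y(u')=y(\gamma)$, while $y(u)$ and $x(u')$ tend to $0$ as $N,N'\to\infty$. We have
\[
J(u\xi)=x(u_0)+\kappa(u_0)^{-1}\kappa^{-N}r(u_0)\theta^N\sigma_{-y(u)}(J\xi).
\]
For large $N$ this is close to $x(u_0)\neq0$, so $u\xi\in\R^d\setminus\{0\}$. Moreover
\[
s(u')\bigl(\mu RJ(u\xi)-y(u')\bigr)=\lambda\,\theta^{N'}T\theta^N\sigma_{-y(u)}(J\xi),
\qquad\lambda=\frac{\mu\,\kappa(\gamma)}{\kappa(u_0)}\,\kappa^{N'-N}.
\]
Choose the sum $N+N'$ large, with $\theta^{N+N'}$ close to $1$. Then choose $N'-N$, of the same parity, so that $\lambda\in[1,\kappa^2]$. This difference stays bounded, so $N$ and $N'$ are both large. Since
\[
\|\theta^{N'}T\theta^N-1\|\leq\|T-1\|+\|\theta^{N+N'}-1\|,
\]
the required estimate follows.
\end{proof}

\subsection{A stable intersection}
Put $Q(t)=\{\xi:|J\xi|\leq t\}$. Fix $\rho>0$ with $2\kappa\rho<1$ and $Q(2\rho)\subset Q$. Call a chain $Z$ \emph{$\eps$-thin} if it represents $\beta|_{Q(\rho)}$ and every $(\eta,\xi)\in|Z|$ satisfies $|\eta|\leq\eps$ and $|J\xi|\leq2\rho$. In that case $\rho<|J\xi|\leq2\rho$ on $|\partial Z|$.

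For $v\in\W$ put $S_v=s(v)(S-y(v))=\sigma_{-x(v)}vS$. Since $\sigma_{x(v)}\infty=v\infty$, we have
\begin{equation}\label{Sv}
\zeta\in S_v\iff(\sigma_{x(v)}\zeta,\ \sigma_{x(v)}\infty)\in O .
\end{equation}

\begin{lemma}\label{stable}
There is $\eps>0$ with the following property. Let $Z$ be $\eps$-thin, let $v\in\W$ satisfy $|x(v)|\leq\eps$, and let $\lambda\in[1,\kappa^2]$. If $f:|Z|\to\R^d$ is continuous and $|f(\eta,\xi)-\lambda J\xi|\leq\eps$, then $f(|Z|)$ meets $S_v$.
\end{lemma}

\begin{proof}
Consider the compact set
\[
X=\{x:\rho\leq|x|\leq2\rho,\ (0,Jx)\in O\}.
\]
If $x\in X$ and $t\in[1,\kappa^2]$, then $t|x|^2<1$, so $tx\in\,]0,Jx[$. By \eqref{nocross}, the compact set $[1,\kappa^2]\cdot X$ has a compact neighbourhood $K$ disjoint from $S$. As $O$ is closed, \eqref{Sv} gives $K\cap S_v=\emptyset$ when $\eps$ is small. For the same reason, $J\xi$ is arbitrarily close to $X$ on $|\partial Z|$ when $\eps$ is small.

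For $(\eta,\xi)\in|\partial Z|$, let $(\eta',\xi')$ be its image under $\sigma_{-x(v)}$, and put
\[
f_0(\eta,\xi)=\eta'+J(\xi'-\eta').
\]
For small $\eps$, the point $f_0(\eta,\xi)$ is uniformly close to $J\xi$. It lies on $]\eta',\xi'[$, because $|\xi'-\eta'|>1$. Let $\hat f_0(\eta,\xi)$ be the point above it on the geodesic $(\eta',\xi')$.

By \eqref{Sv}, the image of $(\R^d\setminus S_v)\times\,]0,\infty[$ under $\sigma_{x(v)}$ is the union of the leaves which do not end at $v\infty$. Sending a point of this union to its leaf gives a continuous map
\[
(\R^d\setminus S_v)\times\,]0,\infty[\ \longrightarrow\ O\setminus e^{-1}(v\infty),
\]
which takes $\hat f_0(\partial Z)$ to $\partial Z$. If $\eps\leq\rho$, then $v\infty\in Q(\rho)$, and $\partial Z$ does not bound in $O\setminus e^{-1}(v\infty)$, by Lemma \ref{leaves}(1) and (L3). Hence $f_0(\partial Z)$ does not bound in $\R^d\setminus S_v$.

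For small $\eps$, the straight-line homotopy from $f_0$ to $f$ on $|\partial Z|$ stays in $K$. So $f(\partial Z)$ does not bound in $\R^d\setminus S_v$ either, and $f(|Z|)$ must meet $S_v$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
Take $\eps$ from Lemma \ref{stable}, then $u,u',R,\mu,\lambda$ from Lemma \ref{align}, and then a sequence $(w_i)$ for $R$ from Lemma \ref{holonomy}(1). Put $v_i=u'w_i$. We have
\[
x(v_i)\to x(u'),\qquad (w_iu)^{-1}0=u^{-1}y(w_i)\to y(u).
\]
So for large $i$ we have $|x(v_i)|<\eps$. By Lemma \ref{leaves}(2) and trimming, there is also an $\eps$-thin chain $Z_i$ on which
\begin{equation}\label{verythin}
|u\eta-y(w_i)|\leq\frac1{i\,\kappa(w_i)} .
\end{equation}

For $(\eta,\xi)\in|Z_i|$, put
\[
z_i(\eta,\xi)=u\eta+\frac{\mu}{\kappa(w_i)}\,J(u\xi-u\eta).
\]
Here $u\xi$ stays in a fixed compact subset of $\R^d\setminus\{0\}$, while $u\eta\to0$ uniformly and $\kappa(w_i)\to\infty$. Thus $z_i\in\,]u\eta,u\xi[$ for large $i$. Since $(u\eta,u\xi)$ is a leaf, \eqref{nocross} gives $z_i\notin S$. Equivalently, the continuous map
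\[
f_i=s(v_i)\bigl(z_i-y(v_i)\bigr):|Z_i|\to\R^d
\]
misses $S_{v_i}$.

We now compute $f_i$. First,
\[
y(v_i)=w_i^{-1}y(u')=y(w_i)+s(w_i)^{-1}\sigma_{-x(w_i)}(y(u')).
\]
Next, \eqref{product} gives $s(v_i)=s(u')\,s_i\,s(w_i)$ with $s_i\to1$. Therefore
\[
f_i=s(u')\,s_i\Bigl[s(w_i)\bigl(u\eta-y(w_i)\bigr)+\mu\,r(w_i)J(u\xi-u\eta)-\sigma_{-x(w_i)}(y(u'))\Bigr].
\]
By \eqref{verythin}, the first term in the bracket has norm at most $1/i$. It follows that
\[
\sup_{|Z_i|}\bigl|f_i-s(u')\bigl(\mu RJ(u\xi)-y(u')\bigr)\bigr|\longrightarrow0 .
\]
The strict inequality of Lemma \ref{align} holds on a compact set, so $|f_i-\lambda J\xi|\leq\eps$ on $|Z_i|$ for large $i$. By Lemma \ref{stable}, $f_i(|Z_i|)$ meets $S_{v_i}$. This contradiction proves the theorem. \qed

\section{Geodesic motions on hyperbolic manifolds}\label{secB}

Let $V$ be a continuous geodesic motion on $M=\Gamma\backslash\H^n$, and let $D$ be the Borel set of points at which $V$ is differentiable. Suppose that $\vol(D)>0$. For $p\in D$, let $A_p$ be the endomorphism $z\mapsto\nabla_zV$ of $V(p)^\perp$.

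\subsection{Volume}

\begin{lemma}\label{jacobian}
The integer $d$ is even, say $d=2m$. For almost every $p\in D$, the rank of $1+A_p$ is at least $m$, and the Jacobian of $F_t$ at $p$ equals $1$ for all $t$.
\end{lemma}

\begin{proof}
By the Jacobi equation, $d_pF_t$ is block triangular in a parallel frame, with diagonal blocks $1$ and $\cosh t+(\sinh t)A_p$. If $c_1,\dots,c_d$ are the complex eigenvalues of $A_p$, the Jacobian is
\[
j_t(p)=\prod_{l=1}^d\Bigl(\frac{1+c_l}2\,e^t+\frac{1-c_l}2\,e^{-t}\Bigr).
\]
Since $F_t$ is injective, the area formula \cite[3.1.8, 3.2.3]{Federer} gives $\int_D|j_t|\leq\vol(M)$. By Fatou's lemma, for almost every $p\in D$ the lower limit of $|j_t(p)|$ is finite as $t\to+\infty$ and as $t\to-\infty$. A Laurent polynomial in $e^t$ with this property is constant, so $j_t(p)=j_0(p)=1$. Each factor is then a monomial. Hence the eigenvalues are $1$ and $-1$, with equal multiplicities.
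\end{proof}

\subsection{Limit discs}
Let $v_0$ be the upward unit vector at $(0,1)\in\H^n$, so that $\phi_t(gv_0)=ga_tv_0$ for $g\in G$. Put $U=\{\sigma_x:x\in\R^m\}$, where $\R^m\subset\R^d$ is a coordinate subspace.

Let $\mathcal N$ be the family of proper totally geodesic subspaces of $\H^n$ which have closed image in $M$ and are spanned by fixed points of non-trivial elements of $\Gamma$. This family is countable, and it contains the axes of the loxodromic elements. Call a point of $\S^d$ \emph{generic} if it is not a parabolic fixed point and lies on the boundary of no member of $\mathcal N$. The following consequence of Ratner's theorem is well known.

\begin{lemma}\label{ratner}
If $g0$ is generic, then $\Gamma gU$ is dense in $\Gamma\backslash G$.
\end{lemma}

\begin{proof}
By Ratner's orbit closure theorem \cite{Ratner}, the closure is $\Gamma Lg$, where $L\supset gUg^{-1}$ is a closed connected subgroup in which $\Gamma\cap L$ is a lattice. In particular $\Gamma\cap L$ is infinite. The only fixed point of $gUg^{-1}$ in $\H^n\cup\S^d$ is $g0$. This point is generic, so it is not fixed by $\Gamma\cap L$. Thus $L$ has no fixed point in $\H^n\cup\S^d$.

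A connected subgroup of $G$ with no such fixed point preserves a totally geodesic subspace $\H^l$ with $l\geq2$, and induces on it the whole group $\operatorname{Isom}^+(\H^l)$ \cite[\S4.4]{CG}. We have $g0\in\partial\H^l$. The group $\Gamma\cap L$ acts on $\H^l$ as a lattice, and $\H^l$ has closed image in $M$ because $\Gamma L$ is closed. If $l<n$, then $\H^l\in\mathcal N$, which is excluded. So $L=G$.
\end{proof}

\begin{proposition}\label{discs}
There are $g\in G$ with $g0$ generic, times $t_j\to\infty$, and continuous maps $q_j:\R^m\to M$ such that
\[
\phi_{t_j}\bigl(V(q_j(x))\bigr)\longrightarrow\Gamma g\sigma_xv_0\qquad\text{locally uniformly in }x\in\R^m.
\]
\end{proposition}

\begin{proof}
By Egorov's theorem, there are a relatively compact set $D'\subset D$ of positive measure and a constant $C$ such that, on $D'$:
\begin{itemize}
\item the conclusions of Lemma \ref{jacobian} hold;
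\item $\|A_p\|\leq C$, and $1+A_p$ has a right inverse of norm at most $C$ defined on some $m$-dimensional subspace;
\item the first order Taylor expansion of $V$ holds uniformly.
\end{itemize}
Let $\nu_t$ be the image of $\vol|_{D'}$ under $\phi_t\circ V$. By the area formula, $\pi_*\nu_t=\vol|_{F_t(D')}\leq\vol$. The measures $\nu_t$ are therefore tight. Along some sequence $t_j\to\infty$ they converge to a measure $\nu\neq0$, and $\pi_*(\phi_s)_*\nu\leq\vol$ for every $s\in\R$.

Let $N\subset M$ be the image of a member of $\mathcal N$. It is closed and has volume zero. Letting $s\to-\infty$ and using Fatou's lemma, we see that the vectors which are backward asymptotic to $N$ have $\nu$-measure at most the volume of the $\eps$-neighbourhood of $N$, for every $\eps>0$. So they form a $\nu$-null set. In the same way, the vectors whose backward ray leaves every compact set form a $\nu$-null set. We can thus choose $v\in\operatorname{supp}\nu$ with generic backward endpoint, and points $p_j\in D'$ with $\phi_{t_j}V(p_j)\to v$.

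Lift $p_j$ to $\H^n$ and choose $g_j\in G$ with $g_jv_0=V(p_j)$. This identifies $V(p_j)^\perp$ with $\R^d$. We choose $g_j$ so that the right inverse $B_j$ of $1+A_{p_j}$ is defined on $\R^m$. After changing the lifts and passing to a subsequence, $g_ja_{t_j}\to g$, where $gv_0$ is a lift of $v$. In particular $g0$ is generic.

The vectors near $V(p_j)$ can be written $g_j\sigma_x\tau_ya_sv_0$ with $(x,y,s)$ small, and
\begin{equation}\label{flow}
\phi_t(g_j\sigma_x\tau_ya_sv_0)=g_ja_t\,\sigma_{e^tx}\,\tau_{e^{-t}y}\,a_sv_0 .
\end{equation}
The tangent vector $(x,y,0)$ corresponds to the Jacobi field $e^tx+e^{-t}y$. Compare this with $(\cosh t)z+(\sinh t)A_{p_j}z$ for $z\perp V(p_j)$. It shows that the coordinates of $V(\exp_{p_j}z)$ satisfy
\[
x=\tfrac12(1+A_{p_j})z+o(|z|),\qquad y=O(|z|),\qquad s=O(|z|),
\]
uniformly in $j$. By \eqref{flow}, the maps $q_j(x)=\exp_{p_j}(2e^{-t_j}B_jx)$ have the required property.
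\end{proof}

\subsection{Proof of Theorem \ref{B}}
Choose $h\in G$ which fixes $\pi(v_0)$, sends $v_0$ to $-v_0$, and whose differential there sends $\R^m$ to its orthogonal complement in $\R^d$. In the coordinates of the half-space, define
\[
\Psi(x,x',s)=\pi(\sigma_xa_sv_0)-\pi(h\sigma_{x'}a_sv_0),\qquad (x,x',s)\in\R^m\times\R^m\times\R .
\]
Then $\Psi(0)=0$, and $d_0\Psi(x,x',s)=x-dh(x')+2sv_0$ is an isomorphism onto $\R^n$. By degree theory, on a small closed ball around $0$, every continuous map sufficiently close to $\Psi$ has a zero.

By Lemma \ref{ratner}, there are $x_1,x_2\in\R^m$ such that $\Gamma g\sigma_{x_1}$ and $\Gamma g\sigma_{x_2}$ are as close as we wish to $\Gamma$ and $\Gamma h$ respectively. By Proposition \ref{discs}, for large $j$, suitable lifts of
\[
F_{t_j+s}\bigl(q_j(x_1+x)\bigr)\qquad\text{and}\qquad F_{t_j+s}\bigl(q_j(x_2+x')\bigr)
\]
are uniformly close to the two terms of $\Psi$ on that ball. So they coincide for some $(x,x',s)$. The two velocities at this point are nearly opposite, so the two particles are distinct. Hence $F_{t_j+s}$ is not injective, a contradiction.

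The last assertion of the theorem follows from Rademacher's theorem. \qed

\section{Geodesic motions on $3$-manifolds}\label{secC}

Let $M=\Gamma\backslash\widetilde M$ be as in Theorem \ref{C}. Its geodesic flow is topologically mixing \cite{Eberlein}. Lift the continuous geodesic motion $V$ to $\widetilde M$, and consider the continuous maps
\[
e_\pm:\widetilde M\to\partial\widetilde M\cong\S^2,\qquad e_\pm(p)=\lim_{t\to\pm\infty}F_t(p).
\]
Fix $o\in\widetilde M$. If $B$ is a small closed ball centred at $o$, then $e_+(B)$ and $e_-(B)$ lie in two disjoint open discs. We identify each of these discs with $\R^2$.

\subsection{The endpoint maps}

\begin{lemma}\label{winding}
If $B$ is small enough, then for every loop $c$ in $B$, the loops $e_\pm\circ c$ have winding number zero around every point which they avoid.
\end{lemma}

\begin{proof}
Since $-V$ is also a geodesic motion, it suffices to treat $e_+$. Fix constants $0<\eps\ll\rho\ll1$ depending only on the curvature bounds, and let $B$ have radius at most $\eps$. Suppose that $e_+\circ c$ winds around a point. It then avoids, and winds around, a small closed disc $\Delta$. Let $\mathcal C$ be the union of the open rays from $o$ to $\Int\Delta$.

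The set $F_t(B)$ lies in the shell $\{|\dist(o,\cdot)-t|\leq\eps\}$, and the radial projection of $F_t|_B$ from $o$ converges uniformly to $e_+$. So for large $t$, the loop $F_t\circ c$ avoids $\mathcal C$ and links its rays. It also bounds a disc in $F_t(B)$. Consequently,
\begin{equation}\label{separation}
\text{every path in $\mathcal C$ from the inside to the outside of the shell meets $F_t(B)$.}
\end{equation}
Indeed, after extending such a path radially at both ends, we can deform it to a ray within $\mathcal C$.

Let $\mathcal O$ be the open set of unit vectors based at distance less than $\eps$ from $o$, with forward endpoint in a fixed open disc $\Delta'\Subset\Int\Delta$. For large $t$, each vector of $\phi_t\mathcal O$ is based in the shell and is almost radial, and the unit ball around its footpoint lies in $\mathcal C$. Fix orthonormal vectors $v_1,v_2$ at some point $z$. By mixing, for large $t$ there are $\gamma_1,\gamma_2\in\Gamma$ such that $\gamma_i\phi_t\mathcal O$ contains a vector as close as we wish to $v_i$.

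Consider the square $\{\exp_z(s_1v_1+s_2v_2):|s_1|,|s_2|\leq\rho\}$. It lies in $\gamma_1\mathcal C\cap\gamma_2\mathcal C$. Distance functions have bounded Hessian far from their centres, so on this square
\begin{equation}\label{square}
\dist(\gamma_io,\cdot)=t+s_i+O(\eps+\rho^2),\qquad i=1,2.
\end{equation}
By \eqref{separation}, the closed set $\gamma_iF_t(B)=F_t(\gamma_iB)$ separates the two sides $s_i=\pm\rho$ of the square. Two closed sets which separate the two pairs of opposite sides of a square must meet \cite[Ch.~IV, \S1]{HW}. As $F_t$ is injective, $\gamma_1B$ meets $\gamma_2B$, and so $\dist(\gamma_1o,\gamma_2o)\leq2\eps$. This contradicts \eqref{square} at the corner $(\rho,-\rho)$.
\end{proof}

\begin{corollary}\label{graphs}
Each map $e_\pm:B\to\R^2$ is a uniform limit of continuous maps into finite polygonal graphs.
\end{corollary}

\begin{proof}
Take a fine square grid in $\R^2$, and let $\square$ be one of its closed squares. Apply Lemma \ref{winding} at the centre of $\square$. It shows that $e_\pm:e_\pm^{-1}(\partial\square)\to\partial\square$ lifts to the universal cover $\R$ of $\partial\square$. By Tietze's theorem, this map extends to a map $e_\pm^{-1}(\square)\to\partial\square$. These extensions fit together to give a map into the $1$-skeleton of the grid which is close to $e_\pm$.
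\end{proof}

\subsection{Proof of Theorem \ref{C}}
Suppose that the closed set $\Sigma=V(\widetilde M)$ is not invariant under the geodesic flow. After replacing $V$ by $-V$ if necessary, there is a point $o$ such that $\phi_sV(o)\notin\Sigma$ for arbitrarily small $s>0$. Let $B$ be a ball centred at $o$ as in Lemma \ref{winding}.

Near $V(o)$ use the Hopf coordinates $(\eta,\xi,s)\in\R^2\times\R^2\times\R$, centred at $V(o)$. The first two are the endpoints, and the flow translates the third. On $B$, the first two components of $V$ are $e_-$ and $e_+$. Choose a box $K=N\times[-s_0,s_0]$, with $N$ a small closed cube centred at $0\in\R^4$, such that $\pi(K)\subset\Int B$ and the top face $N\times\{s_0\}$ misses $\Sigma$.

Triangulate $B$. By Corollary \ref{graphs}, we can approximate $V|_B$ by a piecewise linear map $V':B\to Y\times\R$, where $Y\subset\R^4$ is a product of two finite graphs. If the approximation is good enough, then:
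\begin{enumerate}
\item $V'(\partial B)$ misses $K$, and $V'(B)$ misses the top face of $K$;
\item $V'(B)\cap\pi^{-1}(o)\subset\Int K$;
\item the sphere $\pi\circ V'|_{\partial B}$ has degree one around $o$.
\end{enumerate}

Subdivide the $2$-complex $Y$ so that $Y\cap N$ is a subcomplex. Let $Z=V'_*[B]$, a piecewise linear $3$-chain in $Y\times\R$. By (1), it has no boundary in $K$. So for each open $2$-cell $c$ of $Y\cap N$, the multiplicity of $Z$ is constant on the connected $3$-manifold $c\times\,]-s_0,s_0[$. This multiplicity vanishes near the top face, hence everywhere.

After cancellation, $Z$ is therefore supported in $V'(B)\setminus\Int K$. By (2), the chain $\pi_*Z$ avoids $o$. By (3), its boundary has degree one around $o$. This is impossible, so $V$ is stationary. \qed

\end{document}
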